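# A short proof of the Edgeworth expansion for sums of block-variables under weak dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lahiri's general-order expansion for sums of variables defined on overlapping blocks of a weakly dependent sequence. The characteristic function satisfies a recursion of bounded order, up to an arbitrarily small polynomial error. The exact solution is a product, and one induction bounds all derivatives of its logarithm. The argument needs a weaker moment condition and gives a smaller remainder. We also show that the oscillation term of the original statement is false as printed, and that it becomes correct when its Gaussian covariance is enlarged by any fixed factor greater than one.

## 1. Introduction

Let $\{X_i\}_{i\in\mathbb Z}$ be centered random vectors in $\mathbb R^{d_0}$, not necessarily stationary. Given a block length $\ell=\ell_n\le n$ and Borel functions $f_{in}$, consider centered $\mathbb R^{d_1}$-valued block-variables $Y_{in}=f_{in}(X_i,\dots,X_{i+\ell-1})$. Put $d=d_0+d_1$, $b=\lceil n/\ell\rceil$ and

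$$S_n=\Big(n^{-1/2}\sum_{i=1}^nX_i',\ (n\ell)^{-1/2}\sum_{i=1}^nY_{in}'\Big)'. \tag{1.1}$$

**Example 1.1** (*Variance estimation*). For real $X_i$, take $Y_{in}$ to be the centered square of $\ell^{-1/2}(X_i+\dots+X_{i+\ell-1})$. The second coordinate of $S_n$ then drives the fluctuations of the moving block estimator of the long-run variance. Studentizing the mean by that estimator leads to the joint law of both coordinates.

Lahiri [10, Theorem 2.1] gave an expansion of arbitrary order for $Ef(S_n)$, with $f$ merely measurable. His proof extends the method of Götze and Hipp [4] and Lahiri [9]. It bounds semi-invariants under a complex tilted measure by repeated use of Tikhomirov's iteration [13]. It then treats intermediate and high frequencies by conditioning, with polynomial factors inserted to control derivatives, and ends with Sweeting's smoothing inequality [12].

Our proof rests on three observations.

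1. Since $\ell$ is at least of order $\log n$, groups of a *fixed* number of blocks are 1-dependent up to an error $n^{-K}$, with $K$ as large as we like. This gives a scalar recursion for the characteristic function. It covers low and intermediate frequencies together and also yields the cumulant bounds.
2. An error $n^{-K}$ can be differentiated by interpolation. The characteristic function therefore has to be approximated only in absolute value, and no tilted moments are needed.
3. The Cramér condition reaches beyond the smoothing frequency by a power of $b$. A compactly supported kernel then suffices, and the smoothing inequality reduces to a pointwise comparison.

One correction to the statement is unavoidable. The bound in [10] measures the oscillation of the test function under the limiting normal law, and in that exact form it is false (Proposition 2.2). We prove it, with no additional hypothesis, after multiplying the covariance of that law by an arbitrary $\lambda>1$. The expansion itself is unchanged.

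Section 2 states the theorem, Section 3 gives consequences, and Section 4 contains the proofs. We close this section with the related literature.

The classical theory is in Bhattacharya and Ranga Rao [1]. The closest antecedent of our recursion is Heinrich's factorization of the characteristic function of an $m$-dependent sum [6], which he applied to expansions in [7]. The telescoping behind it resembles that of [13], and induction on ratios is familiar from Dobrushin's treatment of polymer models [2]. What we add is stability under approximate independence and the treatment of all derivatives in one norm. Lemma 4.2 uses the largest-gap argument of Doukhan and Louhichi [3]. Lemma 4.4 is the conditioning argument of [4] and [10], without the polynomial factors. Lemma 4.5 is a Landau–Kolmogorov inequality. For other dependent models, see Rinott and Rotar [11] on smooth test functions and Hafouta [5] on scalar expansions obtained from derivative bounds for the logarithm of the characteristic function. None of these results is assumed below.

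## 2. Main results

Let $\{\mathcal D_j\}_{j\in\mathbb Z}$ be sub-$\sigma$-fields, and let $\mathcal D_i^j$ be generated by $\mathcal D_i,\dots,\mathcal D_j$. Write $\iota=\sqrt{-1}$, $\tilde b=n/\ell$ and

$$W_j=\sum_{(j-1)\ell<i\le j\ell\wedge n}\big(\ell^{-1/2}X_i',\ \ell^{-1}Y_{in}'\big)',\qquad\text{so that}\qquad S_n=\tilde b^{-1/2}\sum_{j=1}^bW_j .$$

**Conditions.** There are $\kappa\in(0,1)$, an integer $s\ge3$ and $\alpha>s$ such that the following hold for $n>\kappa^{-1}$.

**C.1.** $\kappa\log n<\ell<\kappa^{-1}n^{1-\kappa}$.

**C.2.** (i) $\sup_{j,n}E\|W_j\|^s[\log(1+\|W_j\|)]^\alpha<\infty$.

(ii) $\Sigma_n=\operatorname{Cov}(S_n)$ converges to a nonsingular matrix $\Xi_\infty$.

(iii) For $\kappa^{-1}\le m\le\sqrt b$, the covariance matrix of any sum of $m$ consecutive $W_j$, $j\le b$, exceeds $\kappa mI$.

**C.3.** For $m>\kappa^{-1}$ there are a $\mathcal D_{i-m}^{i+m}$-measurable $X_{i,m}^\dagger$ and a $\mathcal D_{i-m}^{i+m+\ell}$-measurable $Y_{in,m}^\dagger$ with
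$$E\|X_i-X^\dagger_{i,m}\|\vee \ell^{-1}E\|Y_{in}-Y^\dagger_{in,m}\|\le\kappa^{-1}e^{-\kappa m},\qquad 1\le i\le n.$$

**C.4.** $|P(A\cap B)-P(A)P(B)|\le\kappa^{-1}e^{-\kappa m}$ for all $A\in\mathcal D_{-\infty}^i$, $B\in\mathcal D_{i+m}^\infty$, $i\in\mathbb Z$ and $m\ge1$.

**C.5.** For $1\le i<k<r<j$, $m>\kappa^{-1}$ and $A\in\mathcal D_i^j$,
$$E\big|P(A\mid\mathcal D_l:l\notin[k,r])-P(A\mid\mathcal D_l:l\in[i-m,k)\cup(r,j+m])\big|\le\kappa^{-1}e^{-\kappa m}.$$

**C.6.** There are $a>0$, integers $m_n\to\infty$ and reals $d_n\ge1$, with $m_n=o(b^{1/2})$, $d_n=O(\ell+b^a)$ and $d_n^2m_n=O(b^{1-\kappa})$, such that
$$E\Big|E\Big\{\exp\Big(\iota u'\sum_{|j-j_0|\le m_n}W_j\Big)\Big|\tilde{\mathcal D}_{j_0}\Big\}\Big|\le1-\kappa$$
whenever $m_n<j_0\le b-m_n+1$ and $\kappa d_n\le\|u\|\le(b^a+\ell)^{1+\kappa}$. Here $\tilde{\mathcal D}_{j_0}$ is generated by the $\mathcal D_l$ with $l\notin\big((j_0-\lfloor m_n/2\rfloor)\ell,\ (j_0+\lfloor m_n/2\rfloor+1)\ell\big]$.

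With $\alpha=2s^2$ these are the conditions of [10]. A common $\kappa$ is obtained by decreasing it while keeping $\kappa d_n$ fixed. The interval $[i-m,k)$ in C.5 is misprinted there as $[i-m,k]$; the proof of Lemma 4.5 in [10] uses the half-open interval. Our proof of Theorem 2.1 works with either reading, and it does not use C.2(iii).

Let $\chi_r(t)$ be $\iota^r$ times the $r$th cumulant of $t'S_n$. The Edgeworth measure $\Psi_{s,n}$ is defined by its Fourier transform

$$\hat\Psi_{s,n}(t)=\sum_{j=0}^{s-2}\frac1{j!}\,\frac{\partial^j}{\partial u^j}\Big|_{u=0}\exp\Big(\sum_{r=2}^s u^{r-2}\frac{\chi_r(t)}{r!}\Big). \tag{2.1}$$

This is the measure given by (2.7)–(2.9) of [10]. Put

$$s_0=2\lfloor s/2\rfloor,\qquad w(x)=1+\|x\|^{s_0},\qquad \delta=b^{-(s-2)/2}(\log n)^{-\alpha}.$$

For $f:\mathbb R^d\to\mathbb R$ let $\tilde f=f/w$ and $M_f=\sup|\tilde f|$. With $\Phi_\Sigma$ denoting the law $N(0,\Sigma)$, let

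$$\operatorname{osc}_f(x;\varepsilon)=\sup_{\|y\|\le\varepsilon}|f(x+y)-f(x)|,\qquad \omega(f;\varepsilon,\Sigma)=\int\operatorname{osc}_f(x;\varepsilon)\,\Phi_\Sigma(dx).$$

**Theorem 2.1.** *Assume C.1–C.6 with $a>(s-2)/2$, and fix $\lambda>1$. There are constants $C_1,C_2$ such that, for all $n>C_2$ and all Borel $f$ with $M_f<\infty$,*

$$\Big|Ef(S_n)-\int f\,d\Psi_{s,n}\Big|\le 2\,\omega(f;b^{-a},\Sigma_n)+C_2M_f\,\delta \tag{2.2}$$

*and*

$$\Big|Ef(S_n)-\int f\,d\Psi_{s,n}\Big|\le C_1\,\omega(\tilde f;b^{-a},\lambda\Xi_\infty)+C_2M_f\,\delta. \tag{2.3}$$

Theorem 2.1 of [10] is (2.3) with $\lambda=1$ and with the larger remainder $b^{-(s-2)/2}(\log n)^{-2}$ in place of $\delta$. The restriction $\lambda>1$ cannot be removed, because the weight $w$ has to be absorbed by the Gaussian measure.

**Proposition 2.2.** *For every $s\ge3$ and $a>(s-2)/2$ there is a process satisfying C.1–C.6, with $\alpha=2s^2$, for which no constants $C_1,C_2$ make (2.3) true with $\lambda=1$. This remains so if $\delta$ is replaced by any sequence tending to zero.*

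## 3. Applications

### 3.1. Convex sets and the limiting covariance

For convex $A$ we have $\omega(1_A;\varepsilon,\Sigma_n)\le C\varepsilon$, by the Gaussian bound for neighborhoods of convex boundaries [1, Section 3]. Hence (2.2) gives $P(S_n\in A)=\Psi_{s,n}(A)+O(\delta)$ uniformly over convex Borel sets.

The oscillation term of [10] can also be kept, at the cost of an arbitrarily small change of exponent. Given $\theta\in(0,1)$, take $\lambda>1$ with $1-1/\lambda<\theta$. Then $d\Phi_{\lambda\Xi_\infty}/d\Phi_{\Xi_\infty}$ lies in $L^{1/\theta}(\Phi_{\Xi_\infty})$, and Hölder's inequality in (2.3) gives

$$\Big|Ef(S_n)-\int f\,d\Psi_{s,n}\Big|\le CM_f^{\theta}\,\omega(\tilde f;b^{-a},\Xi_\infty)^{1-\theta}+CM_f\,\delta .$$

In particular, the error is $O(M_f\delta)$ whenever $\omega(\tilde f;b^{-a},\Xi_\infty)=O(M_fb^{-a'})$ for some $a'>(s-2)/2$.

### 3.2. Smooth functions and moderate deviations

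The same lemmas give the expansion and the tail bound of Theorems 2.2 and 2.3 of [10] for large $n$, without C.5.

**Theorem 3.1.** *Assume C.1–C.4.*

(i) *If $f\in C^{s-1}(\mathbb R^d)$, $M_f<\infty$, and the derivatives of $f$ of order $s-1$ grow at most polynomially, then $Ef(S_n)=\int f\,d\Psi_{s,n}+O(\delta)$.*

(ii) *If $\lambda$ exceeds the largest eigenvalue of $\Xi_\infty$, then $E\,w(S_n)1\{\|S_n\|^2>(s-2)\lambda\log n\}=O(\delta)$.*

## 4. Proofs

Conditions C.1–C.4 are in force and $n$ is large. Positive constants $C,c$ may depend on the process and on fixed parameters, but not on $n$, $t$ or running indices. In the proof of Theorem 2.1 they do not depend on $f$. Multi-indices are denoted by $\beta$. By C.1, $\kappa n^\kappa\le b\le n$.

Let $\pi(v)=v/(1\vee\|v\|)$ be the projection onto the unit ball, which is 1-Lipschitz. Put

$$V_j=\tilde b^{-1/2}W_j,\qquad \check S=\sum_{j=1}^b\pi(V_j),\qquad H(t)=Ee^{\iota t'\check S},$$

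$$\tau(T)=\max_jE\|V_j\|^s1\{\|V_j\|>T\},\qquad \mu_r=\max_jE\|\pi(V_j)\|^r .$$

By C.2(i), $\tau(T)\le Cb^{-s/2}[\log(1+T\tilde b^{1/2})]^{-\alpha}$. Therefore

$$\tau(b^{-1/4})\le C\delta/b,\qquad \tau(n^y)\le Cy^{-\alpha}\delta/b\quad(y>0). \tag{4.1}$$

For $r\ge s+1$ we have $\mu_r\le b^{-1/4}\max_jE\|V_j\|^s+\tau(b^{-1/4})$. Thus

$$b\mu_r\le Cb^{-(r-2)/2}\quad(1\le r\le s),\qquad b\mu_r\le C\delta\quad(r\ge s+1). \tag{4.2}$$

Write $\mathcal B_i^j=\mathcal D_{(i-1)\ell+1}^{j\ell}$. For each integer $q\ge1$, C.1 and C.3 with $m=q\ell$ provide a $\mathcal B_{j-q}^{j+q+1}$-measurable $V_{j,q}$ with

$$E\|V_j-V_{j,q}\|\le Cn^{1-\kappa^2q}. \tag{4.3}$$

We use the standard fact that $|EFG-EF\,EG|$ is at most 16 times the strong mixing coefficient when $F$ and $G$ are complex and bounded by 1 [8, Section 17.2].

**Lemma 4.1.** *Let $F$ and $G$ be functions of $(V_j)_{j\le i}$ and $(V_j)_{j\ge i+h}$, respectively, where $h\ge0$. If both are bounded by 1 and $\theta$-Lipschitz in each argument, then*
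$$|EFG-EF\,EG|\le C(1+\theta)\,n^{4-\kappa^2h/3}.$$

*Proof.* The claim is trivial for $h<5$. Otherwise replace each $V_j$ by $V_{j,q}$ with $q=\lfloor(h-2)/3\rfloor$. By (4.3) this costs at most $C\theta n^{2-\kappa^2q}$. The new variables are measurable with respect to $\sigma$-fields separated by at least $q$ blocks, so C.4 bounds their covariance by $Cn^{-\kappa^2q}$. ∎

The next lemma accounts for all the effects of truncation.

**Lemma 4.2.** *For $|\beta|\le s$ we have $|E\check S^\beta|\le C$ and $|ES_n^\beta-E\check S^\beta|\le C\delta$. Moreover,*
$$E\,[w(S_n)+w(\check S)]\,1\{S_n\ne\check S\}\le C\delta .$$

*Proof.* Call the coordinates of $\pi(v)$ *bulk functions*. Call the coordinates of $v-\pi(v)$, together with $g_0(v)=1\wedge(2\|v\|-1)_+$, *tail functions*. All are 2-Lipschitz and bounded in modulus by $\|v\|$. Tail functions vanish for $\|v\|\le1/2$.

Take a list $g_1,\dots,g_r$ of these functions with $r\le s+1$, containing $g_0$ if $r=s+1$. Let $\delta^*=\delta$ if the list contains a tail function, and $\delta^*=1$ otherwise. We claim that

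$$A(g_1,\dots,g_r):=\sum_{j_1\le\dots\le j_r}\Big|E\prod_{i=1}^rg_i(V_{j_i})\Big|\le C\delta^*. \tag{4.4}$$

Summing (4.4) over rearrangements of the list gives $|E\prod_i\sum_jg_i(V_j)|\le C\delta^*$. The lemma follows, because $S_n=\check S+\sum_j(V_j-\pi(V_j))$, the weight $w$ is a polynomial of degree at most $s$, and $1\{S_n\ne\check S\}\le\sum_jg_0(V_j)$.

For $r=1$, (4.4) follows from (4.1) and $EV_j=0$. For $r\ge2$, cut each tuple at a largest gap $h=j_{q+1}-j_q$, and let $F$ and $G$ be the products over $i\le q$ and $i>q$. Both $EFG$ and $EF\,EG$ have the form $E\prod_ig_i(Z_i)$, with each $Z_i$ distributed as $V_{j_i}$. At most $s$ factors exceed 1 in modulus. So, whatever the joint law of the $Z_i$,

$$E\Big|\prod_ig_i(Z_i)\Big|\,1\{\max_i\|Z_i\|>T\}\le C\tau(T),\qquad T\ge1/2. \tag{4.5}$$

This gives $|\operatorname{Cov}(F,G)|\le C\delta/b$ if a tail function is present. If none is present, the Cauchy–Schwarz inequality gives the bound $2\mu_2\le C/b$.

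For large $h$ we can do better. Clip each $g_i$ to $[-T,T]$, where $T=n^{\kappa^2h/(6s+6)}$. Then (4.5), Lemma 4.1 and (4.1) give
$$|\operatorname{Cov}(F,G)|\le C\tau(T)+CT^{s+1}n^{4-\kappa^2h/3}\le Ch^{-\alpha}\delta/b$$
once $h$ exceeds a constant. Hence $|\operatorname{Cov}(F,G)|\le C(1+h)^{-\alpha}\delta^*/b$ for all $h$.

At most $rb(1+h)^{s-1}$ tuples have largest gap $h$. Since $\alpha>s$,
$$A(g_1,\dots,g_r)\le\sum_{q=1}^{r-1}A(g_1,\dots,g_q)\,A(g_{q+1},\dots,g_r)+C\delta^*,$$
and (4.4) follows by induction. ∎

We now come to the main step.

**Lemma 4.3.** *Fix $\eta\in(0,1/2)$ and $K>0$. On the ball $\|t\|\le b^{1/2-\eta}$ there is a smooth function $\Lambda$, with $\Lambda(0)=0$, such that*
$$|H-e^\Lambda|\le Cn^{-K}\qquad\text{and}\qquad|D^\beta\Lambda|\le Cb\mu_{|\beta|}\quad\text{for each fixed }\beta\ne0.$$

*Proof.* Choose fixed integers $M$ and $L$ with $\kappa^2M/3\ge K+6$ and $\kappa\eta L/2\ge K+1$. Let $U_1,\dots,U_N$ be the sums of the $\pi(V_j)$ over consecutive groups of $M$ indices, the last group possibly being shorter. Put
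$$\xi_k=e^{\iota t'U_k}-1,\qquad \zeta_{k,q}=E\,\xi_{k-q+1}\cdots\xi_k\quad(1\le q\le L\wedge k).$$
Then $|\xi_k|\le2$ and $E|\xi_k|\le\|t\|M\mu_1\le Cb^{-\eta}$.

*The recursion.* Fix $i\ge1$ and let $\Pi_k=\prod_{j=i}^k(1+\xi_j)$, with empty products equal to 1. Repeated use of $\Pi_j=\Pi_{j-1}+\Pi_{j-1}\xi_j$ gives, for $k\ge i$,
$$\Pi_k=\Pi_{k-1}+\sum_{q=1}^{L\wedge(k-i+1)}\Pi_{k-q-1}\,\xi_{k-q+1}\cdots\xi_k+\Pi_{k-L-1}\,\xi_{k-L}\cdots\xi_k,$$
where the last term is absent if $k-L<i$.

The $q$th summand skips the group $k-q$. By Lemma 4.1, its expectation is $\zeta_{k,q}E\Pi_{k-q-1}+O(n^{-K-1})$. The last term is bounded by $2^L\prod_{0\le j\le L/2}|\xi_{k-2j}|$. By the same lemma, this bound has expectation $O(b^{-\eta L/2}+n^{-K-1})=O(n^{-K-1})$. Thus $H_k^i=E\Pi_k$ satisfies

$$H_k^i=H_{k-1}^i+\sum_{q=1}^{L\wedge(k-i+1)}\zeta_{k,q}H_{k-q-1}^i+\Delta_k^i,\qquad|\Delta_k^i|\le Cn^{-K-1}. \tag{4.6}$$

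*Removing the errors.* Let $F_k^i$ solve (4.6) without the errors, with $F_k^i=1$ for $k<i$. A unit error at step $k$ contributes $F_j^{k+2}$ at every step $j\ge k$. Indeed, that contribution equals 1 at steps $k$ and $k+1$, vanishes before step $k$, and thereafter obeys the recursion for $F^{k+2}$. By linearity,
$$H_N^i-F_N^i=\sum_{k=i}^N\Delta_k^iF_N^{k+2}.$$
Since $|H_N^i|\le1$, downward induction on $i$ shows that $|F_N^i|\le1+2CNn^{-K-1}\le2$. Taking $i=1$ gives $|H-F_N^1|\le Cn^{-K}$.

*The logarithm.* Put $r_k=1$ for $k\le0$, and define

$$r_k=1+\sum_{q=1}^{L\wedge k}\frac{\zeta_{k,q}}{r_{k-1}\cdots r_{k-q}}. \tag{4.7}$$

As long as these do not vanish, $F_k^1=r_1\cdots r_k$. Fix $p\ge1$, and give the $C^p$ functions on the ball the norm
$$\|g\|_*=\sum_{|\beta|\le p}\frac{\sup|D^\beta g|}{\beta!\,\sigma^{|\beta|}},\qquad \sigma=A\mu_p^{1/p},$$
where $A\ge1$ is a constant to be chosen. By Leibniz's rule, these functions form a Banach algebra with $\|1\|_*=1$.

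Expand $\xi_{k-q+1}\cdots\xi_k$ into $2^q$ exponentials. Minkowski's inequality gives $|D^\beta\zeta_{k,q}|\le2^L(LM\mu_p^{1/p})^{|\beta|}$ for $1\le|\beta|\le p$. Also $|\zeta_{k,q}|\le Cb^{-\eta}$. Hence $\|\zeta_{k,q}\|_*\le C(b^{-\eta}+A^{-1})$, with $C$ independent of $A$. Choose $A$ so that this is at most $2^{-L-2}$ for large $n$.

If $\|r_j-1\|_*\le1/2$ for all $j<k$, then $\|1/r_j\|_*\le2$, and (4.7) gives
$$\|r_k-1\|_*\le\sum_{q=1}^L2^{q-L-2}\le1/2.$$
So this bound holds for every $k$, and the principal logarithm satisfies $\|\log r_k\|_*\le1$. The function $\Lambda=\sum_{k\le N}\log r_k$ does not depend on $p$. It vanishes at 0 and satisfies $e^\Lambda=F_N^1$. Finally, $|D^\beta\Lambda|\le N\beta!A^p\mu_p$ for $|\beta|=p$. ∎

Conditions C.5 and C.6 enter only through the next lemma.

**Lemma 4.4.** *Assume also C.5 and C.6, with $a>1/2$. For every $K$,*
$$|H(t)|\le Cn^{-K}\qquad\text{for }\ b^{1/2-\kappa/4}\le\|t\|\le2b^{a+1/4}.$$

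*Proof.* Write $m=m_n$. Call an error *negligible* if it is uniformly $O(n^{-K})$ for every $K$. For $1\le\nu\le J=\lfloor b/(10m)\rfloor-1$, let $j_\nu=10m\nu$ and $\mathcal G_\nu=\tilde{\mathcal D}_{j_\nu}$. The $\nu$th *window* is $\{j:|j-j_\nu|\le m\}$.

*One window.* Let $\varphi_\nu$ be the characteristic function of a regular conditional law, given $\mathcal G_\nu$, of the sum of the $W_j$ over the window. Put $u=\tilde b^{-1/2}t$, so that $b^{-\kappa/4}\le\|u\|\le b^a$. Let $z=\lceil\kappa d_n/\|u\|\rceil\le2d_nb^{\kappa/4}$. Then
$$\kappa d_n\le\|zu\|\le\kappa d_n+\|u\|\le2b^a,$$
so C.6 applies at $zu$. Apply $1-\cos zx\le z^2(1-\cos x)$ to the symmetrized conditional law to get
$$1-|\varphi_\nu(zu)|\le1-|\varphi_\nu(zu)|^2\le z^2(1-|\varphi_\nu(u)|^2)\le2z^2(1-|\varphi_\nu(u)|).$$
Taking expectations and using $d_n^2m=O(b^{1-\kappa})$ gives

$$E|\varphi_\nu(u)|\le1-\frac{\kappa}{2z^2}\le1-c\,m\,b^{\kappa/2-1}. \tag{4.8}$$

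*Separating the windows.* In $H(t)$, replace each $V_j$ by $V_{j,q}$ with $q=\lfloor m/4\rfloor$. Since $m\to\infty$, the error is negligible by (4.3). The result is $E\,R\prod_\nu A_\nu$, where
$$A_\nu=\exp\Big(\iota t'\sum_{|j-j_\nu|\le m}\pi(V_{j,q})\Big)$$
and $R$ collects the indices outside all windows. Thus $|R|=1$, and $R$ is measurable with respect to every $\mathcal G_\nu$. The variable $A_\nu$ is $\mathcal B_{j_\nu-2m}^{j_\nu+2m}$-measurable.

Integration over level sets extends C.5 to complex variables bounded by 1, at the cost of a factor 4. Apply it with $m\ell$ in place of $m$. We obtain a $\mathcal B_{j_\nu-3m}^{j_\nu+3m}$-measurable $A_\nu^*$ such that $|A_\nu^*|\le1$ and $E|E(A_\nu\mid\mathcal G_\nu)-A_\nu^*|$ is negligible.

For $\nu'\ne\nu$, both $A_{\nu'}$ and $A^*_{\nu'}$ are $\mathcal G_\nu$-measurable. We may therefore replace each $A_\nu$ by $A_\nu^*$, one at a time, by conditioning on $\mathcal G_\nu$. Then C.4 yields
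$$|H(t)|\le E\prod_\nu|A_\nu^*|+\text{negligible}\le\prod_\nu E|A_\nu^*|+\text{negligible}.$$

Truncation affects a given window with probability at most $(2m+1)\tau(1)\le Cmb^{-3/2}$. Hence (4.8) gives $E|A_\nu^*|\le1-cmb^{\kappa/2-1}$, with a smaller $c$. As $J\ge cb/m$, the product is at most $\exp(-cb^{\kappa/2})$. ∎

**Lemma 4.5.** *Suppose that $|g|\le Cn^{-K}$ on the unit ball about $t$, and that the derivatives of $g$ of order $p+1$ are bounded there by $Cn^{p+1}$. Then $|D^\beta g(t)|\le Cn^{p-K/(p+1)}$ for $|\beta|\le p$.*

*Proof.* Let $h=n^{-1-K/(p+1)}$. By Taylor's formula, the polynomial $\sum_{|\beta|\le p}h^{|\beta|}D^\beta g(t)y^\beta/\beta!$ is $O(n^{-K})$ for $\|y\|\le1$. All norms on polynomials of degree at most $p$ are equivalent, so its coefficients are $O(n^{-K})$. ∎

**Lemma 4.6.** *Let $\varepsilon=b^{-\gamma}$, where either $0<\gamma<1/2$, or $\gamma=a$ and the hypotheses of Lemma 4.4 hold. Fix $\psi\in C_c^\infty(\mathbb R^d)$ and an integer $p>s$. Then the convolution $g$ of $\mathcal L(\check S)-\Psi_{s,n}$ with $\varepsilon^{-d}\psi(\cdot/\varepsilon)$ satisfies*
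$$|g(x)|\le C\delta\,(1+\|x\|)^{-p}.$$
*Moreover, $\Psi_{s,n}$ has a density with respect to $\Phi_{\Sigma_n}$ which equals 1 plus a polynomial of bounded degree with coefficients $O(b^{-1/2})$.*

*Proof.* In the first case take $\eta=(1/2-\gamma)/2$ and $T=b^{1/2-\eta}/2$. In the second take $\eta=\kappa/4$ and $T=b^{a+1/4}$. In both cases $\varepsilon T\ge b^c$. Choose $K$ so large that $n^{p-K/(p+1)}\le\delta T^{-d}$, and take $\Lambda$ from Lemma 4.3. Below, $|\beta|\le p$. By Fourier inversion, the bound on $g$ will follow from

$$\int\big|D^\beta\big[(H-\hat\Psi_{s,n})(t)\,\hat\psi(\varepsilon t)\big]\big|\,dt\le C\delta. \tag{4.9}$$

*Identifying the cumulants.* Derivatives of order $r$ of $H$ and $e^\Lambda$ are $O(b^r)$, since $\|\check S\|\le b$, $|e^\Lambda|\le2$ and $\mu_r\le1$. Lemma 4.5 therefore gives

$$|D^\beta(H-e^\Lambda)(t)|\le C\delta T^{-d},\qquad\|t\|\le\log n. \tag{4.10}$$

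By (4.10) and Lemma 4.2, $D^\beta e^\Lambda(0)=\iota^{|\beta|}ES_n^\beta+O(\delta)$ for $|\beta|\le s$, and these quantities are bounded. Cumulants are polynomials in moments. Hence all derivatives of order at most $s$ of
$$R=\Lambda-\sum_{r=2}^s\chi_r/r!$$
are $O(\delta)$ at the origin.

Combining this with Lemma 4.3 and (4.2), we find that $\chi_r$ has coefficients $O(b^{-(r-2)/2})$. In view of (2.1), this proves the assertion about the density. The derivatives of $R$ of orders $s+1,\dots,p$ are those of $\Lambda$, and so are $O(\delta)$ on the whole ball. By Taylor's formula,
$$|D^\beta R(t)|\le C\delta(1+\|t\|)^{s+1}.$$

*The range $\|t\|\le\log n$.* For $0\le u\le1$ put
$$\Lambda_u=\sum_{r=2}^su^{r-2}\chi_r/r!+u^{s-1}R.$$
Then $\Lambda_1=\Lambda$. By (2.1) and Taylor's formula in $u$,
$$e^\Lambda-\hat\Psi_{s,n}=\int_0^1\frac{(1-u)^{s-2}}{(s-2)!}\,\partial_u^{s-1}e^{\Lambda_u}\,du.$$
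Let $\varrho=\delta^{1/(s-1)}\ge b^{-1/2}$. The preceding bounds give $|D^\beta\partial_u^j\Lambda_u|\le C\varrho^j(1+\|t\|)^{s+1}$ for $0\le j\le s-1$. They also give $|\Lambda_u+t'\Sigma_nt/2|\le1$ in the present range. In each term of the chain rule for $D^\beta\partial_u^{s-1}e^{\Lambda_u}$, the orders of the $u$-derivatives add up to $s-1$. Therefore
$$|D^\beta(e^\Lambda-\hat\Psi_{s,n})(t)|\le C\delta(1+\|t\|)^Ce^{-c\|t\|^2}.$$
The derivatives of $\hat\psi(\varepsilon t)$ are bounded. Together with (4.10), this shows that the range contributes $O(\delta)$ to (4.9).

*The range $\log n<\|t\|\le T$.* Expand $\Lambda$ to second order at the origin, using $b\mu_3\le Cb^{-1/2}$. For $1\le\|t\|\le b^{1/2-\eta}$ this gives
$$\operatorname{Re}\Lambda(t)\le-\tfrac12t'\Sigma_nt+C(\delta+b^{-\eta})\|t\|^2\le-c\|t\|^2 .$$
By Lemma 4.3, supplemented in the second case by Lemma 4.4, $|H(t)|\le Cn^{-K}$ for $\frac12\log n\le\|t\|\le2T$. Lemma 4.5 then gives $|D^\beta H|\le C\delta T^{-d}$ in the present range. So $H$ contributes $O(\delta)$.

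*The remaining terms.* For $\|t\|>T$ use $|D^\beta H|\le b^p$. Since $\hat\psi$ is a Schwartz function,
$$\int_{\|t\|>T}|D^\beta[\hat\psi(\varepsilon t)]|\,dt\le C\varepsilon^{-d}(\varepsilon T)^{-J}$$
for every fixed $J$. For large $J$ this contribution is $O(\delta)$. Finally, Gaussian decay gives $\int_{\|t\|>\log n}|D^\beta\hat\Psi_{s,n}|\,dt\le C\delta$. This proves (4.9). ∎

**Proof of Theorem 2.1.** Let $\varepsilon=b^{-a}$. Let $Z$ be independent of the process, with a smooth density $\psi$ supported in $\{\|y\|<1/2\}$. Put
$$f^+(x)=\sup_{\|y\|<\varepsilon/2}f(x+y).$$
This function is lower semicontinuous, hence Borel, and $|f^+|\le CM_fw$. Moreover,
$$f(x)\le f^+(x+\varepsilon Z)\le f(x)+\operatorname{osc}_f(x;\varepsilon).$$
Apply Lemma 4.2, and then Lemma 4.6 with $p=s+d+1$:
$$\begin{aligned}
Ef(S_n)&\le Ef^+(\check S+\varepsilon Z)+CM_f\delta\\
&\le\int Ef^+(x+\varepsilon Z)\,\Psi_{s,n}(dx)+CM_f\delta .
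\end{aligned}$$
The same holds for $-f$. Hence

$$\Big|Ef(S_n)-\int f\,d\Psi_{s,n}\Big|\le\int\operatorname{osc}_f(x;\varepsilon)\,|\Psi_{s,n}|(dx)+CM_f\delta. \tag{4.11}$$

By Lemma 4.6, $|\Psi_{s,n}|\le2\Phi_{\Sigma_n}$ on $\{\|x\|\le\log n\}$, and the complement contributes $O(M_f\delta)$. This proves (2.2).

For (2.3), write
$$f(x+y)-f(x)=w(x)[\tilde f(x+y)-\tilde f(x)]+\tilde f(x+y)[w(x+y)-w(x)].$$
This gives $\operatorname{osc}_f\le w\operatorname{osc}_{\tilde f}+CM_f\varepsilon w$. We have $\varepsilon\le\delta$ because $a>(s-2)/2$. Since $\Sigma_n\to\Xi_\infty$ and $\lambda>1$, we also have $w\,d\Phi_{\Sigma_n}\le C\,d\Phi_{\lambda\Xi_\infty}$ for large $n$. Thus (2.3) follows from (2.2). ∎

**Proof of Proposition 2.2.** Let the $X_i$ be independent $N(0,1)$ variables. Take $\mathcal D_j=\sigma(X_j)$ and $\ell=\lceil\sqrt n\,\rceil$. Let $\langle x\rangle$ be $x$ rounded toward zero to a multiple of $e^{-n}$. If $\ell\ge2$, $i\equiv1\pmod\ell$ and $i+\ell-1\le n$, put
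$$Y_{in}=\ell\,\big\langle(X_i-X_{i+1})/\sqrt2\big\rangle.$$
Otherwise put $Y_{in}=0$.

The $W_j$ are independent and centered. For each complete block, $W_j$ is within $e^{-n}$ of a standard bivariate normal vector. Hence C.1–C.5 hold for small $\kappa$, with $\Xi_\infty=I$, and $S_n$ converges in law to $\Phi_I$.

For C.6 take $m_n=\lceil\log n\rceil+2$ and $d_n=1/\kappa$. The vector $W_{j_0}$ is independent of the $\sigma$-field generated by $\tilde{\mathcal D}_{j_0}$ and the other $W_j$. So, for $1\le\|u\|\le(n^a+n)^2$, the left side of C.6 is at most
$$|Ee^{\iota u'W_{j_0}}|\le e^{-1/2}+\|u\|e^{-n}.$$
This is below $3/4$ for large $n$. Thus C.6 holds when $\kappa$ is small enough.

The second coordinate of each $S_n$ takes countably many values. Hence all the $S_n$ lie in one Borel set $\mathcal N$ of Lebesgue measure zero. Let $B$ be a closed ball of radius 1 and take $f=w1_{B\cap\mathcal N}$. Then $M_f\le1$ and $\int f\,d\Psi_{s,n}=0$, while
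$$Ef(S_n)\to\int_Bw\,d\Phi_I,\qquad\limsup_n\omega(\tilde f;b^{-a},I)\le\Phi_I(B).$$
So (2.3) with $\lambda=1$ would force $C_1\ge\inf_Bw$ for every such $B$. This is impossible. ∎

**Proof of Theorem 3.1.** (i) Take $\varepsilon=b^{-\gamma}$ with $(s-2)/(2s-2)<\gamma<1/2$, so that $\varepsilon^{s-1}\le\delta$. Lemma 4.6, applied with a probability density, shows that $\check S$ has bounded moments of every fixed order.

Now choose $\psi\in C_c^\infty$ with integral 1 and vanishing moments of orders $1,\dots,s-2$. A suitable polynomial multiple of a bump function has these properties. By Taylor's formula, $f_\varepsilon(x)=\int f(x+\varepsilon y)\psi(y)\,dy$ differs from $f(x)$ by at most $C\delta(1+\|x\|)^C$. By Lemma 4.6, $Ef_\varepsilon(\check S)=\int f_\varepsilon\,d\Psi_{s,n}+O(\delta)$. Lemma 4.2 finishes the proof.

(ii) The derivation of (4.11) also works with $\varepsilon=b^{-1/4}$, and then needs only C.1–C.4. Apply it to $f=w1\{\|x\|>\rho_n\}$, where $\rho_n^2=(s-2)\lambda\log n$. Both $f$ and its oscillation are at most $Cw1\{\|x\|\ge\rho_n-1\}$. The integral of this bound against $|\Psi_{s,n}|$ is $O(n^{-(s-2)/2-c})=O(\delta)$. ∎

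## References

[1] Bhattacharya, R. N. and Ranga Rao, R. (1976). *Normal Approximation and Asymptotic Expansions.* Wiley, New York.

[2] Dobrushin, R. L. (1996). Perturbation methods of the theory of Gibbsian fields. *Lecture Notes in Math.* **1648** 1–66. Springer, Berlin.

[3] Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. *Stochastic Process. Appl.* **84** 313–342.

[4] Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

[5] Hafouta, Y. (2025). Non-uniform Edgeworth expansions for weakly dependent random variables and their applications. arXiv:2511.06414.

[6] Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* **60** 501–515.

[7] Heinrich, L. (1984). Non-uniform estimates and asymptotic expansions of the remainder in the central limit theorem for $m$-dependent random variables. *Math. Nachr.* **115** 7–20.

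[8] Ibragimov, I. A. and Linnik, Yu. V. (1971). *Independent and Stationary Sequences of Random Variables.* Wolters-Noordhoff, Groningen.

[9] Lahiri, S. N. (1993). Refinements in asymptotic expansions for sums of weakly dependent random vectors. *Ann. Probab.* **21** 791–799.

[10] Lahiri, S. N. (2007). Asymptotic expansions for sums of block-variables under weak dependence. *Ann. Statist.* **35** 1324–1350. arXiv:math/0606739.

[11] Rinott, Y. and Rotar, V. (2003). On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. *Probab. Theory Related Fields* **126** 528–570.

[12] Sweeting, T. J. (1977). Speeds of convergence for the multidimensional central limit theorem. *Ann. Probab.* **5** 28–41.

[13] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.
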